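\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{model}{Model}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\E{\mathbb E}\def\P{\mathbb P}\def\R{\mathbb R}\def\ep{\epsilon}
\def\tX{\widetilde X}\def\tG{\widetilde G}
\def\cL{\mathcal L}\def\cM{\mathcal M}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Recurrent Epidemics on Evolving Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Approximations and simulations have long suggested that a disease can oscillate when people rewire their contacts away from the infected. We prove this for the evoSIR model with slow births and deaths, on sparse random graphs with mixed Poisson degrees. Near the critical infection rate the behavior is decided by two quantities $\Delta_2\le\Delta_4$ that involve three moments of the degree distribution. If $\Delta_4\le0$ the disease settles at an endemic level. If $\Delta_4>0$ and the turnover is slow enough, it oscillates for a time exponential in the population size. On Erd\H{o}s--R\'enyi graphs with $\Delta_2>0$, explosive outbreaks recur at regular intervals, and we compute their size and period.
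\end{abstract}

\section{Introduction}

An SIR epidemic on a graph moves vertices from susceptible ($S$) to infected ($I$) to removed ($R$). In the evoSIR model the graph reacts: susceptibles cut their ties to infected neighbors and form new ones at random. The rigorous theory of this model concerns a single outbreak. Here individuals are born and die, so the disease can remain in the population, and we ask whether it settles down.

Under homogeneous mixing it does, since the SIR equations with births and deaths converge to an equilibrium \cite{Heth}. Recurrent epidemics are therefore usually explained by seasons, noise or imported cases. We show that rewiring is enough.

\begin{model}\label{model}
{\bf evoSIR with births and deaths.} Let $W$ be a random variable bounded above and away from 0. Put $\mu_k=\E W^k$ and assume $\mu_2>\mu_1$. Each of $n$ vertices holds one individual, whose weight is an independent copy of $W$. At time 0, individuals of weights $w,w'$ are joined by a Poisson($ww'/\mu_1n$) number of edges. Each individual is infected with probability $\iota$ and is otherwise susceptible. All of these choices are independent.
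\begin{itemize}
\item Each $S-I$ edge transmits at rate $\lambda$. Each $I$ becomes $R$ at rate $\gamma>0$.
\item Each $S-I$ edge is rewired at rate $\rho\ge0$. The $S$ keeps the edge, and the other end moves to a vertex chosen uniformly from all $n$.
\item Each individual dies at rate $\theta>0$, and its edges are deleted. It is replaced by a susceptible with a fresh weight $w$, who is joined to each other individual, of weight $w'$ say, by a Poisson($ww'/\mu_1n$) number of edges.
\end{itemize}
\end{model}

Loops and parallel edges are allowed. Without the disease the degrees are asymptotically Poisson($W$), with factorial moments $\mu_k$. The case $W\equiv\mu$ is the Erd\H{o}s--R\'enyi multigraph.

The results are easiest to describe in that case. Let $p=\rho/(\lambda+\rho+\gamma)$ be the chance that an $S-I$ edge is rewired before transmission or recovery, computed at the critical value of $\lambda$. Take $\lambda$ slightly supercritical and then $\theta$ small.
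\begin{itemize}
\item If $p\le1/4$, the susceptible fraction settles at an endemic level.
\item If $1/4<p<1/2$, it keeps oscillating, with an amplitude comparable to the distance from criticality.
\item If $p>1/2$, outbreaks recur periodically. Each infects a fraction of the population that does not vanish at criticality.
\end{itemize}
Sections \ref{s:gdb} and \ref{s:dy} review earlier work. Section \ref{s:main} states the theorems, and Section \ref{s:sketch} outlines the proofs.

\subsection{Gross, D'Lima and Blasius \cite{GDB}}\label{s:gdb}

These authors studied an SIS epidemic with rewiring, using a pair approximation and simulations. They reported discontinuous transitions, hysteresis and oscillations. The oscillations occupied a narrow range of parameters, and they expected them to appear in richer models as well. Later numerical work found them in an SIRS model \cite{SS} and in a model with edge creation and deletion \cite{SBKS}.

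A cycle in a pair approximation need not be present in the underlying process. Rozhnova and Nunes \cite{RN} give an example on static regular graphs where the approximation oscillates and the simulations do not. Ball, Britton and Trapman \cite{BBT} proved a limit theorem for recurrent outbreaks under homogeneous mixing, but those outbreaks are set off at random times by imported cases. We know of no earlier proof of self-sustained macroscopic oscillations in a stochastic epidemic with rewiring.

\subsection{Durrett and Yao \cite{DY}, Ball and Britton \cite{BB}}\label{s:dy}

Discontinuous transitions are much better understood. Simulations in \cite{DOMath} indicated that the final size of evoSIR can jump at the critical value. Durrett and Yao considered the model without recovery on the configuration model. They proved that the transition is discontinuous if
\[
\Delta=-\mu_3/\mu_1+3(\mu_2-\mu_1)
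\]
is positive, and continuous if it is negative. The critical case $\lambda=\lambda_c$ is studied in \cite{CHMY}. For evoSIR on Erd\H{o}s--R\'enyi graphs, Ball and Britton derived limiting differential equations and proved discontinuity when $\mu(\rho-\gamma)>2\rho$, which is our condition $p>1/2$. Chen, Hou and Yao \cite{CHY} showed that this condition is also necessary. All of these papers have $\theta=0$.

\subsection{Statement of the main results}\label{s:main}

We fix $\rho$, $\gamma$ and the law of $W$, and vary $\lambda$ and $\theta$. {\bf Throughout, $0<\iota\le\theta^2$.} No parameter depends on $n$. Let
\begin{equation}\label{Delta}
\lambda_c=\frac{(\rho+\gamma)\mu_1}{\mu_2-\mu_1},\qquad
\alpha=\frac{\rho\mu_1}{\lambda_c},\qquad
\Delta_k=-\frac{\mu_3}{\mu_1}+k\alpha .
\end{equation}
Here $\lambda_c$ is the critical value for $\theta=0$. Setting $\gamma=0$ in $\Delta_3$ gives the $\Delta$ of \cite{DY}. Since $\alpha<\mu_2\le\mu_3/\mu_1$, we always have $\Delta_1<0$. We measure the distance from criticality by
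\begin{equation}\label{rdef}
r=\frac{\lambda\mu_2}{\mu_1}\Bigl(1+\frac\theta\gamma\Bigr)-(\lambda+\rho+\gamma)-2\theta
=\frac{\mu_2-\mu_1}{\mu_1}(\lambda-\lambda_c)+O(\theta),
\end{equation}
which is the initial growth rate to first order.

Let $i(t)$ be the fraction of individuals who are infected, and let $D(t)$, the \emph{depletion}, be the fraction who are not susceptible. We say that a statement holds \emph{for an exponential time} if there is a $c>0$ such that, for all large $n$, it holds on $[0,e^{cn}]$ with probability at least $1-e^{-cn}$. This $c$, and the times $L$ below, may depend on all the parameters but not on $n$.

\begin{theorem}\label{th1}
Let $a_0>0$.

(i) Suppose $\Delta_4\le0$, and put $D^*=\mu_1r/(\lambda_c|\Delta_1|)$. For every $\ep>0$ there is a $\delta>0$ such that, if $a_0\theta\le r\le\delta$, then for some $L$ and for an exponential time,
\[
|D(t)-D^*|\le\ep D^*\quad\hbox{for all }t\ge L .
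\]

(ii) Suppose $\Delta_4>0$ and $a_0>a_*:=6|\Delta_1|/\Delta_4$. There are $\ep,\delta>0$ such that, if $a_0\theta\le r\le\delta$, then for some $L$ and for an exponential time,
\[
\max_{[t,t+L]}D\ \ge\ (1+\ep)\min_{[t,t+L]}D\quad\hbox{for all }t .
\]

In both cases $i(t)$ stays above a positive constant for an exponential time.
\end{theorem}

Part (i) includes $\rho=0$, so the oscillations are caused by rewiring. The sign of $\Delta_2$ determines whether the epidemic stays small.

\begin{theorem}\label{th2}
(i) Suppose $\Delta_2<0$ and $a_0>0$. There are $C,\delta>0$ such that, if $a_0\theta\le r\le\delta$, then $D(t)\le Cr$ for an exponential time.

(ii) Suppose $\Delta_2>0$. There are $d_*,\delta>0$ such that, if $r\le\delta$ and $\theta\le\delta r$, then $\P(\max_{[0,L]}D\ge d_*)\to1$ for some $L$.
\end{theorem}

On Erd\H{o}s--R\'enyi graphs we can describe the whole cycle. Let $W\equiv\mu$ and $\Delta_2>0$. At $\lambda=\lambda_c$, the equations of \cite{BB} for one outbreak can be written
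\begin{equation}\label{ode}
\Lambda'=\lambda_cz,\qquad
z'=z\bigl[e^{-\Lambda}(\lambda_c\mu+2\rho\Lambda)-\lambda_c\mu+\rho i\bigr],\qquad
i'=\lambda_cze^{-\Lambda}-\gamma i .
\end{equation}
We will see that, up to translation, they have exactly one positive solution that tends to 0 as $t\to-\infty$, and that $\Lambda(\infty)<\infty$. Put $\nu=1-e^{-\Lambda(\infty)}$ and $k_\infty=\mu+2\rho\Lambda(\infty)/\lambda_c$. Let $\varrho(u)$ be the largest eigenvalue of
\[
\begin{pmatrix}k_\infty(1-\nu)u&\mu(1-u)\\ \mu(1-\nu)u&\mu(1-u)\end{pmatrix},
\]
and let
\begin{equation}\label{Theta}
\psi(u)=\min\{\gamma,\ \lambda_c(\mu-\varrho(u))\},\qquad
\Theta=\int_0^1\psi(u)\,\frac{du}u\in(0,\infty).
\end{equation}

\begin{theorem}\label{th3}
Suppose $W\equiv\mu$ and $\Delta_2>0$. For every $\ep>0$ there are $\delta,T>0$ such that the following holds for an exponential time if $r\le\delta$ and $\theta\le\delta r$. There are random times $t_1<t_2<\cdots$, with $t_1\le L$, such that for all $k$,
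\[
|\theta r(t_{k+1}-t_k)-\Theta|\le\ep
\]
and
\[
|D(t)-\nu e^{-\theta(t-t_k)}|\le\ep\quad\hbox{for }t_k+T\le t\le t_{k+1}-T .
\]
\end{theorem}

In words, once every $\Theta/(\theta r)$ units of time, an outbreak of bounded duration infects a fraction $\nu$ of the population.

\begin{example}
{\bf Erd\H{o}s--R\'enyi graphs.} Here $\Delta_k=\mu^2(kp-1)$, where
\[
p=\frac{\rho}{\lambda_c+\rho+\gamma}=\frac{\rho}{\rho+\gamma}\cdot\frac{\mu-1}{\mu}.
\]
This gives the thresholds $1/4$ and $1/2$, and $a_*=6(1-p)/(4p-1)$. For $\mu=5$, $\rho=4$ and $\gamma=1$ we have $p=16/25$, so Theorem \ref{th3} applies. For $1/4<p<1/2$ the disease oscillates even though the transition for a single outbreak is continuous.
\end{example}

\begin{example}
{\bf Very unequal degrees.} Since $\alpha=(\mu_2-\mu_1)\rho/(\rho+\gamma)$, we have $\Delta_4<0$ for every rewiring rate when $\mu_3\ge4\mu_1(\mu_2-\mu_1)$.
\end{example}

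\begin{remark}
The theorems concern a neighborhood of $(\lambda,\theta)=(\lambda_c,0)$, with $n\to\infty$ taken first. They do not cover the SIS model of \cite{GDB}, the range $r/\theta\le a_*$ when $\Delta_4>0$, or the amplitude when $\Delta_2=0$. We do not claim that the large population limit is exactly periodic for fixed parameters.
\end{remark}

In the proofs, $C$ and $c$ are positive constants that may change from line to line. They do not depend on $\lambda,\theta,\iota$, except for the $c$ in $e^{\pm cn}$.

\subsection{Sketch of the proofs}\label{s:sketch}

An infection has two lasting effects. It removes a susceptible, and this loss is repaired at rate $\theta$. It also causes rewirings that create $S-S$ edges. These edges disappear at rate $2\theta$, since either end may die. The second effect masks the first for a while, so the feedback is delayed. In suitable units the incidence $Y$ approximately solves
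\begin{equation}\label{volterra}
\frac{Y'(\tau)}{Y(\tau)}=\frac r\theta\Bigl(1-\int_0^\infty(e^{-s}-\kappa e^{-2s})Y(\tau-s)\,ds\Bigr),
\qquad\kappa=\frac{2\alpha\mu_1}{\mu_3}\in[0,2).
\end{equation}
This is Volterra's logistic equation with distributed delay; see \cite{Cush}. Its kernel increases at 0 when $\kappa>1/2$, that is, when $\Delta_4>0$. The kernel is negative at 0 when $\kappa>1$, that is, when $\Delta_2>0$.

There are four steps in making this rigorous.
\begin{itemize}
\item In Section \ref{s:limit} we integrate out the edges exactly. This extends the use of Poisson structure in \cite{BB}. With Sellke's construction \cite{Sel}, it reduces statements about exponentially long times to statements about an age-structured equation.
\item In Section \ref{s:est} we reduce that equation to three variables whenever $D$ is small, whatever happened earlier.
\item In Section \ref{s:th1} we analyze \eqref{volterra}, including the singular case $r/\theta\to\infty$. An indefinite energy, in the spirit of Smith \cite{Smith}, shows that the epidemic cannot approach the equilibrium, even along its stable manifold.
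\item In Section \ref{s:th3} we follow one large cycle. The period comes from an entry--exit calculation, of the kind used for pair approximations in \cite{JKPS}.
\end{itemize}

\section{The large population limit}\label{s:limit}

\subsection{Integrating out the edges}

The \emph{history} records the births, weights, infections, recoveries and deaths, but not the edges. An individual born at time $b$ with weight $w$ has \emph{label} $\xi=(b,w)$. Those present initially have $b=0$. Let $\xi_v$ and $t_v$ be the label and infection time of individual $v$. Given the history, define $z(t,\xi)$ for every possible label and $t\ge b$ by the linear Volterra equations
\begin{equation}\label{zn}
z(t,\xi)=\frac1n\sum_{v\text{ infected at }t}\Bigl[K(t_v\vee b,\xi,\xi_v)e^{-(\lambda+\rho)(t-t_v\vee b)}
+\rho\int_{t_v\vee b}^te^{-(\lambda+\rho)(t-s)}z(s,\xi)\,ds\Bigr],
\end{equation}
where, for $\xi'=(b',w')$,
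\begin{equation}\label{Kdef}
K=\frac{ww'}{\mu_1}+\rho F,\qquad
F(t,\xi,\xi')=\int_{b\vee b'}^t[z(s,\xi)+z(s,\xi')]\,ds,\qquad
\Lambda(t,\xi)=\lambda\int_b^tz(s,\xi)\,ds .
\end{equation}

\begin{lemma}\label{l:poisson}
The history has the same law as in the process in which a susceptible with label $\xi$ is infected at rate $\lambda z(t,\xi)$, and births, deaths and recoveries are as in Model \ref{model}.
\end{lemma}

\begin{proof}
Let $\mathbb Q$ be the law of Model \ref{model} modified so that each susceptible is infected at rate 1, whatever its edges. Under $\mathbb Q$ the history does not depend on the edges, and given the history the edges move independently. Their trajectories on $[0,t]$ then form a Poisson process, with intensity $M$ say.

Let $T_e(s)$ be the time that $e$ spends as an $S-I$ edge before $s$. Suppose $u_1,u_2,\dots$ are infected at times $s_1<s_2<\cdots$ in $(0,t]$, and let $n_l$ be the number of $S-I$ edges at $u_l$ just before $s_l$. On $[0,t]$,
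\[
\frac{d\P}{d\mathbb Q}=\prod_l(\lambda n_l)\cdot\exp\Bigl(-\lambda\sum_eT_e(t)+n\int_0^t(1-D)\,ds\Bigr).
\]
Put $M_s(de)=e^{-\lambda T_e(s)}M(de)$. For a susceptible $u$, let $z_u(s)$ be the $M_s$-measure of the edges that are $S-I$ edges at $u$ at time $s$.

An edge counted in $n_l$ is never again an $S-I$ edge. So it is counted only once, and it has $T_e(t)=T_e(s_l)$. By the multivariate Mecke formula \cite[Theorem 4.4]{LP}, the conditional expectation of $d\P/d\mathbb Q$ given the history is
\[
\prod_l\bigl(\lambda z_{u_l}(s_l-)\bigr)\cdot\exp\Bigl(-\int(1-e^{-\lambda T_e(t)})\,M(de)+n\int_0^t(1-D)\,ds\Bigr).
\]
The first integral equals $\lambda\int_0^t\sum_uz_u(s)\,ds$. So this is the likelihood ratio of a history in which $u$ is infected at rate $\lambda z_u$.

Finally, let $K_{uv}(s)/n$ be the $M_s$-measure of the edges joining $u$ and $v$ at time $s$. Then $K_{uv}=w_uw_v/\mu_1$ when the younger of the two is born. The forward equations for one edge give $K_{uv}'=\rho(z_u+z_v)$ while both are susceptible, and $K_{uv}'=-(\lambda+\rho)K_{uv}+\rho z_u$ while $u$ is susceptible and $v$ is infected. Solving these equations and summing over infected $v$ gives \eqref{zn}.
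\end{proof}

Following \cite{Sel}, we give each individual an independent exponential(1) resistance $q$. It is infected when $\Lambda(t,\xi)$ reaches $q$, if it is still alive. Initial infectives have $q=0$. The \emph{mark} of an individual consists of its label, resistance, infectious period and time of death. The history is a deterministic function of the marks.

\subsection{Limit paths}

Let $A=\lambda+\rho+\gamma$.

\begin{definition}\label{d:path}
A \emph{limit path} is defined on $J=\R$ or on $J=[0,\infty)$. In the second case we call it \emph{started}. Let $\pi_t$ be the law of $(b,W)$, where the age $t-b$ is exponential($\theta$) and independent of $W$. For a started path the age is truncated at $t$.

The path consists of bounded functions $i,j\ge0$ and a continuous function $z(t,\xi)$ that is nondecreasing in $w$ and satisfies $0\le z\le C(1+\Lambda)$. Here $\Lambda,F,K$ are given by \eqref{Kdef}. Let $S_t=e^{-\Lambda}\pi_t$, with the mass at $b=0$ multiplied by $1-\iota$ for a started path. Write $\av f=\int f\,dS_t$, $\av{f,f'}=\av{ff'}$ and $Kf=\int K(\cdot,\xi')f(\xi')\,S_t(d\xi')$. We require
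\begin{gather}
\partial_tz=-(A+\theta-\rho i)z+\lambda Kz,\qquad z(b,\xi)=wj(b)/\mu_1,\label{zeq}\\
i'=\lambda\av z-(\gamma+\theta)i,\qquad j'=\lambda\av{wz}-(\gamma+\theta)j,\label{ieq}
\end{gather}
with $i(0)=\iota$ and $j(0)=\mu_1\iota$ for a started path. Time translates of limit paths are also called limit paths.
\end{definition}

The \emph{observables} of a path are $D=1-\av1$, $i$, $j$, $\av{w^2}$, $\av{wz}$ and $\av{w,Fw}$. They are defined for the epidemic too. There $S_t$ gives mass $1/n$ to the label of each susceptible, and $nj$ is the total weight of the infected.

\begin{prop}\label{p:transfer}
Fix the parameters. Suppose that $\log\P(B_n)=o(n)$ and $\log T_n=o(n)$ along a subsequence. Then there are outcomes $\omega_n\in B_n$ with the following property. For any $t_n\in[0,T_n]$, the observables of $\omega_n$ at time $t_n+\cdot$ converge locally uniformly, along a further subsequence, to those of a limit path. The path is started if $t_n$ is bounded, and is defined on $\R$ if $t_n\to\infty$.
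\end{prop}

\begin{proof}
Let $\Pi^n_k$ give mass $1/n$ to each mark, with time measured from the integer $k$, and let $\Pi_k$ be its mean. Suppose that $|\phi|\le1+q$, and that $\phi$ vanishes unless the individual is alive at some time in $[-T,T]$. Then $\Pi^n_k\phi$ is an average of $n$ i.i.d.\ variables, one for each vertex, and these have an exponential moment bounded uniformly in $k$. By Chernoff's bound and a union bound, $\P(\max_{k\le T_n}|\Pi_k^n\phi-\Pi_k\phi|>\ep)$ is exponentially small. We can therefore choose $\omega_n\in B_n$ so that this maximum tends to 0 for every $\phi$ in a given countable family.

Take $k=\lfloor t_n\rfloor$, and pass to a subsequence on which $t_n-k$ converges and $k$ is constant or tends to infinity. With a rich enough family, $(1+q)\Pi^n_k$ converges weakly on the individuals alive during $[-T,T]$, for every integer $T$. The limit is $(1+q)\Pi$, where $\Pi$ is $\Pi_k$ or its stationary version. In particular, the average of $1+q$ over the living is eventually at most 3, locally uniformly in time.

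Since $\Lambda(s,\xi_v)\le q_v$ for $s\le t_v$, the $v$-th term of \eqref{zn} is at most $C(1+\Lambda(t,\xi)+q_v)$. Hence $z\le C(1+\Lambda)$. So $z$ is locally bounded, and $z(s,\xi_v)\le C(1+q_v)$ for $s\le t_v$. For times and labels $\xi,\hat\xi$ in a compact set, the $v$-th terms for $\xi$ and $\hat\xi$ differ by at most a constant times
\[
(1+q_v)|\xi-\hat\xi|+\int_{b\vee\hat b}^t|z(s,\xi)-z(s,\hat\xi)|\,ds .
\]
By Gronwall's inequality, $z$ is locally Lipschitz in $\xi$, uniformly in $n$. Thus $\Lambda$ is locally equi-Lipschitz in $(t,\xi)$, and converges locally uniformly along a subsequence. Also $z$ is nondecreasing in $w$, because \eqref{zn} has a nonnegative kernel and a source term that increases with $w$.

The infection time, as a function of the mark, now converges continuously at $\Pi$-almost every mark. Indeed, for each label only countably many values of $q$ are exceptional. After an integration by parts, the right side of \eqref{zn} involves $z$ only through $\Lambda$. So the continuous mapping theorem applies to it, and to the observables, along any convergent sequence of times and labels. This gives locally uniform convergence, and the limit satisfies \eqref{zn} with the sum replaced by an integral against $\Pi$.

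Under $\Pi$, the labels of the susceptibles have distribution $S_t$. Infections occur with intensity $\lambda z\,dS_t\,dt$ and end at rate $\gamma+\theta$. Differentiating in $t$ gives \eqref{zeq} and \eqref{ieq}.
\end{proof}

We use the proposition as follows. If a statement does not hold for an exponential time, then letting $c\to0$ produces events $B_n$ as above on which it fails, and we take $t_n$ to be a time of failure. It then suffices to rule out the resulting limit path. In particular, suppose all limit paths obey some estimate for the observables on intervals of a fixed length. Then the epidemic obeys it, with an arbitrarily small loss, on all such intervals for an exponential time.

\section{Estimates for limit paths}\label{s:est}

From now on $\theta$ and $|\lambda-\lambda_c|$ are small. We write $\|\cdot\|$ for the norm in $L^2(S_t)$ or $L^2(S_t\otimes S_t)$. Thus $\|K\|$ bounds the operator norm $\|K\|_{op}$.

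\subsection{Moment bounds}

Since $\Lambda^ke^{-\Lambda}$ is bounded, so are all moments of $\Lambda$, $z$ and $K$. The definition of $S_t$ gives
\begin{equation}\label{diff}
\av f'=\av{\partial_tf}-\av{(\theta+\lambda z)f}+\theta\,\E f(t,(t,W)).
\end{equation}
Put $\ell=\av z$, $\zeta=\av{wz}/\mu_2$ and $R=D-i$. Then $\zeta\asymp\ell$, $j\asymp i$, and
\begin{gather}
D'=\lambda\ell-\theta D,\qquad R'=\gamma i-\theta R,\qquad 0\le R\le D,\label{DR}\\
(\|z\|^2)'\le-2(A-\rho i)\|z\|^2+2\lambda\av{z,Kz}+C\theta i^2,\label{Zeq}\\
\zeta'=\Bigl(\frac{\lambda\av{w^2}}{\mu_1}-A-2\theta+\rho i\Bigr)\zeta
+\frac{\lambda\rho\av{w,Fz}-\lambda\av{wz^2}}{\mu_2}+\frac{\theta j}{\mu_1}.\label{zetaeq}
\end{gather}
Note that $A-\rho i\ge\lambda+\gamma$. We will use the following comparison principle. Suppose $f$ is bounded, $f'\le-cf$ wherever $f>0$, and $f\le0$ at the starting time if there is one. Then $f\le0$.

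\begin{lemma}\label{l:moment}
Every limit path satisfies
\[
\|z\|\le Ci,\qquad\ell\ge c\theta i,\qquad\|F\|\le CD,\qquad\|z-w\zeta\|\le C(D+\sqrt\theta)\,i .
\]
\end{lemma}

\begin{proof}
We have $K(\xi,\xi')\le C(1+\Lambda(\xi)+\Lambda(\xi'))$, so $\av{z,Kz}\le C\ell\|z\|$. Let $f=\|z\|-C_1i$ with $C_1\ge1$. Where $f>0$, \eqref{Zeq} and \eqref{ieq} give
\[
f'\le-(\lambda+\gamma)f+(C-C_1\lambda)\ell+(C\theta-C_1(\lambda-\theta))i\le-(\lambda+\gamma)f
\]
if $C_1$ is large. This proves the first bound, and hence $|i'|\le Ci$.

Labels of age at most 1 have $\Lambda\le C$ and $z\ge e^{-A-\theta}wj(b)/\mu_1\ge ci(t)$. Their $\pi_t$-measure is at least $\theta/2$. This proves the second bound.

Since $F$ vanishes for newborns, \eqref{diff} gives $\|F\|'\le2\|z\|-\theta\|F\|\le Ci-\theta\|F\|$. Comparison with \eqref{DR} gives $\|F\|\le CR$, which proves the third bound.

Let $y=z-w\zeta$. By \eqref{zeq}, \eqref{zetaeq} and the bounds already proved,
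\[
\partial_ty=-(A+\theta-\rho i)y+\lambda\rho Fz+O((D+\theta)i).
\]
Newborns have $y=O(i)$. So $(\|y\|^2)'\le-(\lambda+2\gamma)\|y\|^2+C(D^2+\theta)i^2$. The logarithmic derivative of $(D^2+\theta)i^2$ is at least $-2\gamma-4\theta$, and a started path has $y=w\iota^2$ at time 0. The comparison principle applies to $\|y\|^2-C_2(D^2+\theta)i^2$ for large $C_2$.
\end{proof}

As $|i'|\le Ci$, either $i\equiv0$ or $i>0$ everywhere. We consider only paths with $i>0$.

\begin{lemma}\label{l:decay}
Let $\cM=\|z\|^2+\sqrt\theta\,i^2$. Then $\sqrt\theta\,i^2\le\cM\le Ci^2$, and for $s<t$,
\[
\frac12\log\frac{\cM(t)}{\cM(s)}\le C+\int_s^t\bigl(\max\{\lambda\|K\|_{op}-A,\,-\gamma\}+C\theta^{1/4}\bigr)\,du .
\]
\end{lemma}

\begin{proof}
We have $\theta i^2\le\sqrt\theta\cM$ and $2\sqrt\theta\,i\ell\le\theta^{1/4}\cM$. So \eqref{Zeq} and \eqref{ieq} bound $\frac12(\log\cM)'$ by the integrand plus $\rho i$. By \eqref{DR}, $\gamma\int_s^ti\le1+\theta(t-s)$.
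\end{proof}

\subsection{Reduction to three equations}

Let $\beta=\lambda_c\mu_3/\mu_1$, so that $\beta\kappa=2\rho\mu_1$. Define
\[
x=\frac{\mu_2-\av{w^2}}{\mu_3},\qquad
g=\frac{\lambda\av{w,Fw}}{2\mu_1\mu_2},\qquad
N=\lambda\Bigl(\zeta+\frac{\theta j}{\mu_1\gamma}\Bigr).
\]
These measure the missing susceptibles, the extra $S-S$ edges and the incidence. We have $x\asymp D$ and $0\le g\le Cx$.

\begin{lemma}\label{l:reduce}
If $\delta=\max\{\theta,|\lambda-\lambda_c|,D(t)\}$ is sufficiently small, then at time $t$ we have $N\asymp i$ and
\begin{gather*}
x'=(1+O(\sqrt\delta))N-\theta x,\qquad g'=(1+O(\sqrt\delta))N-2\theta g,\qquad
D'=(1+O(\sqrt\delta))\mu_1N-\theta D,\\
(\log N)'=r-\beta x+\beta\kappa g+O(\sqrt\delta\,(D+\theta)).
\end{gather*}
\end{lemma}

\begin{proof}
By \eqref{diff},
\[
x'=\frac{\lambda\av{w^2z}}{\mu_3}-\theta x,\qquad
g'=\frac{\lambda\zeta\av w}{\mu_1}-\frac{\lambda^2\av{wz,Fw}}{\mu_1\mu_2}-2\theta g .
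\]
By Lemma \ref{l:moment}, each of $x'+\theta x$, $g'+2\theta g$ and $(D'+\theta D)/\mu_1$ equals $\lambda\zeta+O((D+\sqrt\theta)i)$. Similarly, \eqref{zetaeq}, \eqref{ieq} and \eqref{rdef} give
\begin{equation}\label{Neq}
N'=\lambda\zeta\Bigl(r-\frac{\lambda\mu_3}{\mu_1}x+2\rho\mu_1g\Bigr)
+O\bigl(i\,[\,i+\theta^2+D(D+\sqrt\theta)\,]\bigr).
\end{equation}
It remains to prove that $i\le C\zeta$ and $i\le C(\delta D+\theta^2)$ at time $t$.

Since $D'\ge-\theta D$, we have $D\le e^2\delta$ on $J\cap[t-2/\theta,t]$. On this interval
\[
\zeta'\ge-C\delta\zeta-Ci^2,\qquad i'\le C\zeta-\gamma i .
\]
So $U=i^2/\zeta$ satisfies $U'\le C\delta-(2\gamma-C\delta-CU)U$. If $t-2/\theta\in J$, then by \eqref{DR} there is a $t_0\in[t-2/\theta,t-1/\theta]$ with $i(t_0)\le C\delta\theta$. By Lemma \ref{l:moment}, $i/\zeta\le C/\theta$ at that time. Otherwise let $t_0$ be the starting time, when $i=\iota$ and $i/\zeta\le2$.

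In both cases $U(t_0)\le C\delta$, so $U\le C\delta$ on $[t_0,t]$. It follows that $(i/\zeta)'\le C-(\gamma/2)i/\zeta$. Hence $i\le C\zeta$ on $J\cap[t-1/(2\theta),t]$.

On this last interval $N\asymp i$, and $|N'|\le C\delta N$ by \eqref{Neq}. So $i\asymp i(t)$ on $J\cap[t-1/(2\delta),t]$. If $t-1/(2\delta)\in J$, then \eqref{DR} gives $R(t)\ge ci(t)/\delta$. If not, then $i(t)\le C\iota\le C\theta^2$.
\end{proof}

\subsection{Survival}

\begin{lemma}\label{l:survive}
Let $a_0>0$. If $r\ge a_0\theta$ and $r$ is small enough, then $i(t)$ stays above a positive constant for an exponential time.
\end{lemma}

\begin{proof}
Fix the parameters and suppose not. Apply Proposition \ref{p:transfer} at the first time that $i\le\eta$. For every $\eta<\iota$ this gives a limit path with $i(0)=\eta$ and $i\ge\eta$ at all earlier times. Now $i(-t)\le\eta e^{(\gamma+\theta)t}$ and $D'\le Ci-\theta D$. So as $\eta\to0$ the starting time tends to $-\infty$, and $D\to0$ on any fixed interval $[-T,0]$. Lemma \ref{l:reduce} gives $(\log N)'\ge r/2$ there. Hence $i(0)\ge ce^{rT/2}i(-T)$, which is impossible for large $T$.
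\end{proof}

\section{Proofs of Theorem \ref{th1} and Theorem \ref{th2}(i)}\label{s:th1}

It is enough to consider sequences of parameters with
\[
\lambda\to\lambda_c,\qquad\theta\to0,\qquad\bar a:=r/\theta\to a\in[a_0,\infty].
\]
Unless we say otherwise, $o(1)$ refers to such a sequence.

\subsection{Reduced paths}

In this section time is $\tau=\theta t$. Put $X=\beta x/r$, $G=\beta g/r$ and $Y=\beta N/(r\theta)$. When $D=o(1)$, Lemma \ref{l:reduce} becomes
\begin{equation}\label{XGY}
\begin{gathered}
X'=(1+o(1))Y-X,\qquad G'=(1+o(1))Y-2G,\\
(\log Y)'=\bar a\,[\,1-X+\kappa G+o(1)(1+X)\,].
\end{gathered}
\end{equation}
We always have $X'\ge-X$ and $0\le G\le CX$. A started path begins with $X=o(1)$, $G=0$ and $Y\le C/a_0$. If $D=o(1)$ throughout the past, then integrating the equations of Lemma \ref{l:reduce} gives
\begin{equation}\label{past}
D=(1+o(1))\mu_1x+O(\theta^2),\qquad G\le(1+o(1))X .
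\end{equation}

The equilibrium of \eqref{XGY} is $X=2G=Y=Y^*:=2/(2-\kappa)$, and $\mu_1rY^*/\beta=D^*$. Define
\begin{gather*}
\tX=X-Y^*,\qquad\tG=G-Y^*/2,\qquad P=-\tX+\kappa\tG,\qquad B=\tX-\tG,\\
v=\frac1{\bar a}\log\frac Y{Y^*},\qquad\Phi=\frac{Y-Y^*}{\bar a}-Y^*v\ge0,\qquad
H=\Phi+\frac{\tX^2}2-\frac{\kappa\tG^2}2 .
\end{gather*}
While $X$ is bounded we have $v'=P+o(1)$ and $\Phi'=(Y-Y^*)v'$. Therefore
\begin{equation}\label{Heq}
H'=-\tX^2+2\kappa\tG^2+o(1)(1+Y),\qquad B'=\tG-B+o(1)Y .
\end{equation}

\begin{lemma}\label{l:compact}
Take one limit path for each term of the sequence. Suppose that on some interval $X$ is locally bounded, uniformly along the sequence. Suppose also that $\Phi$ is bounded at one point, or that the integral of $Y$ over some compact subinterval is bounded away from 0.

Then along a subsequence, $Y\,d\tau$ converges vaguely to a measure $m$, the functions $X,G$ converge almost everywhere, and $v,B,H$ converge locally uniformly. The limits satisfy
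\begin{equation}\label{red}
dX=dm-X\,d\tau,\quad dG=dm-2G\,d\tau,\quad v'=P,\quad H'=-\tX^2+2\kappa\tG^2 .
\end{equation}
Moreover $H=\Phi+\tX^2/2-\kappa\tG^2/2$ almost everywhere, where
\begin{align*}
&dm=Y^*e^{av}d\tau,\quad\Phi=Y^*\bigl((e^{av}-1)/a-v\bigr)&&\hbox{if }a<\infty,\\
&v\le0,\quad v\,dm=0,\quad\Phi=-Y^*v&&\hbox{if }a=\infty .
\end{align*}
\end{lemma}

\begin{proof}
By \eqref{XGY}, $Y$ is locally bounded in $L^1$. So $X$ and $G$ have locally bounded variation, and the errors in \eqref{Heq} vanish in $L^1$. The function $v$ is locally equi-Lipschitz. Since $Y=Y^*e^{\bar av}$, the hypotheses make it locally bounded. Now apply the theorems of Helly and Arzel\`a--Ascoli. If $a=\infty$, the $L^1$ bound on $Y$ forces $v\le0$ in the limit. In that case $Y\to0$ locally uniformly on $\{v<0\}$, and $Y/\bar a\to0$ locally in $L^1$.
\end{proof}

We call such a limit a \emph{reduced path}. When $\kappa<1$ we have $\tG=-(P+B)/(1-\kappa)$ and $\tX=-(P+\kappa B)/(1-\kappa)$. So on a reduced path,
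\begin{equation}\label{PB}
\begin{gathered}
H=\Phi+\frac{P^2-\kappa B^2}{2(1-\kappa)},\qquad
B'=-\frac{P+(2-\kappa)B}{1-\kappa},\\
H'=\frac{(2\kappa-1)P^2+2\kappa PB+\kappa(2-\kappa)B^2}{(1-\kappa)^2}.
\end{gathered}
\end{equation}

\subsection{Proof of Theorem \ref{th1}(i)}

Here $\kappa\le1/2$. Let
\[
\cL=H+\frac{\kappa B^2}{1-\kappa}=\Phi+\frac{P^2+\kappa B^2}{2(1-\kappa)} .
\]
Then $\tX^2\le C\cL$. By \eqref{Heq} and the algebra in \eqref{PB}, while $X$ is bounded,
\begin{equation}\label{Leq}
\cL'=-\frac{(1-2\kappa)P^2+\kappa(2-\kappa)B^2}{(1-\kappa)^2}+o(1)(1+Y).
\end{equation}
Fix $0<2h<M$. If a limit path has $\cL(0)\le M$, then $\cL\le\cL(0)+o(1)$ on $[0,1]$.

We claim that there is a $c_1>0$ such that, far enough along the sequence, $h\le\cL(0)\le M$ implies $\cL(1)\le\cL(0)-c_1$. If not, there is a reduced path on $[0,1]$ on which $\cL$ is a positive constant. By \eqref{Leq}, $(1-2\kappa)P=\kappa B=0$. If $\kappa=0$, then $\tX=-P=0$. If $\kappa>0$, then $B=0$, so $\tG=B'+B=0$ and again $\tX=0$. Thus $dm=Y^*d\tau$, so $v=0$ and $\cL=0$. This contradiction proves the claim.

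By Proposition \ref{p:transfer} and Lemma \ref{l:survive}, the epidemic has the following property for an exponential time. Whenever $\cL(\tau)\le M$,
\begin{equation}\label{step}
\sup_{[\tau,\tau+1]}\cL\le\cL(\tau)+h,\qquad\cL(\tau+1)\le\max\{\cL(\tau)-c_1/2,\,2h\}.
\end{equation}
On a started path, until $Y\ge1/4$ we have $X\le1/3$ and $(\log Y)'\ge\bar a/2$. The first time that $Y\ge1/4$ is therefore bounded in terms of the parameters. At that time $\cL<M$, for an $M$ that does not depend on $\lambda,\theta,\iota$.

Iterating \eqref{step} shows that $X$ stays bounded, and that $\cL\le3h$ after a bounded time. So $|X-Y^*|\le C\sqrt h$ from then on. The result follows from \eqref{past} and Proposition \ref{p:transfer}, by taking $h$ small. \qed

\subsection{The endemic state repels}

\begin{lemma}\label{l:repel}
Let $\kappa>1/2$ and $a\in(a_*,\infty]$. There are $h,T>0$ with the following property. Consider a reduced path defined from $\tau_0$ to $0$, where $\tau_0\ge-\infty$ is the limit of the left endpoints of $J$. If $H(0)\le h$ and $X(\tau)\le4Y^*e^{|\tau|}$, then
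\[
\tau_0<-T-1,\qquad H(-T)\le h/2,\qquad e\int_{-T}^{-T+1}X\,d\tau\le3Y^* .
\]
\end{lemma}

\begin{proof}
By \eqref{red},
\[
H'+3H=\mathcal E:=3\Phi+\tX^2/2+\kappa\tG^2/2\ge0 .
\]
So $e^{3\tau}H$ is nondecreasing. If $\tau_0$ is finite, the initial condition and $\kappa<2$ give $H(\tau_0)\ge\Phi(\tau_0)+(Y^*)^2/4$. If $\tau_0=-\infty$, then $G\le CX$ gives $H\ge-Ce^{2|\tau|}$. Hence
\begin{equation}\label{cone}
H(\tau)\ge\int_{\tau_0}^\tau e^{-3(\tau-s)}\mathcal E(s)\,ds+e^{-3(\tau-\tau_0)}H(\tau_0)\ge0,
\end{equation}
where the boundary term is omitted if $\tau_0=-\infty$.

In this proof we fix a large $T$ and let $h\to0$. By \eqref{cone}, $\tau_0\to-\infty$. On $[-T-1,0]$ we have $\tX,\tG\to0$ in $L^2$, and $H,v\to0$ uniformly; for $v$ we use that it is Lipschitz. This proves the first and last assertions. For the middle one there are three cases.

\medskip\noindent
{\bf Case 1: $a<\infty$.} The vector $\mathbf u=(v,\tX,\tG)$ solves a smooth differential equation. Its linearization at 0 has characteristic polynomial
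\[
\chi(s)=s^3+3s^2+\bigl(2+aY^*(1-\kappa)\bigr)s+2a .
\]
Since $a_*=3(2-\kappa)/(2\kappa-1)$, we have $\chi(-3)=aY^*(2\kappa-1)-6>0$. So one root is less than $-3$. The other two have positive sum and positive product, and hence positive real parts.

By \eqref{cone}, $|\mathbf u|\le C\sqrt h$ somewhere in $[-1,0]$. So along subsequences, $\mathbf u/\sqrt h$ converges locally uniformly to a solution $\hat{\mathbf u}$ of the linearized equation. Fatou's lemma gives $\int_{-\infty}^0e^{3s}|\hat{\mathbf u}|^2ds\le C$. This excludes the negative root, so $|\hat{\mathbf u}(-T)|\le Ce^{-cT}$. As $H\le C|\mathbf u|^2$ near 0, the assertion follows for large $T$.

\medskip\noindent
{\bf Case 2: $a=\infty$ and $\kappa<1$.} Let $\Gamma=B+v/(1-\kappa)$ and $\sigma=(2-\kappa)/(1-\kappa)>3$. By \eqref{PB},
\[
\Gamma'=-\sigma\Gamma+\sigma v/(1-\kappa).
\]
If $\tau_0=-\infty$, then $\Gamma=O(e^{|\tau|})$. Otherwise $|\Gamma(\tau_0)|\le CH(\tau_0)$. Integrating from $\tau_0$ and using \eqref{cone} gives $|\Gamma|\le CH$. Hence $|B|\le C(H+|v|)$. On $[-T,0]$ both $H$ and $v$ are small, so \eqref{PB} yields
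\[
|v|+P^2\asymp H,\qquad|B|\le CH,\qquad
H'=\frac{2\kappa-1}{(1-\kappa)^2}P^2+O(H^{3/2}).
\]
In particular $\tX,\tG=O(\sqrt H)$. From \eqref{red},
\begin{equation}\label{dP}
dP=(\kappa-1)\,dm+(X-2\kappa G)\,d\tau .
\end{equation}
Since $v\,dm=0$, the product $vP$ is Lipschitz, and
\[
(vP)'=P^2-|v|\bigl((1-\kappa)Y^*+O(\sqrt H)\bigr).
\]
For a small constant $c_2$ we get $(H-c_2vP)'\ge cH$. Also $vP=O(H^{3/2})$. So $H(-T)\le Ce^{-cT}H(0)$, with constants independent of $T$.

\medskip\noindent
{\bf Case 3: $a=\infty$ and $\kappa\ge1$.} By \eqref{dP}, $P=v'$ has no downward jumps. Since $v\le0$, we have $P(\tau-)\ge0\ge P(\tau+)$ at each interior zero of $v$, so both limits vanish. On a component of $\{v<0\}$, $P$ is a polynomial in $e^{-\tau}$ of degree at most 2, with constant term 1. If the component lay between two interior zeros of $v$, then $P$ would vanish at both ends, and also in between by Rolle's theorem. This is impossible.

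For small $h$, the measure $m$ charges both $(-T-1,-T)$ and $(-1,0)$, since a multiple of $e^{-\tau}$ is not close to $Y^*$ in $L^2$. Hence $v=P=0$ on $[-T,-1]$. There $\tX=\kappa\tG$ and $H=\kappa(\kappa-1)\tG^2/2$. If $\kappa=1$, then $H(-T)=0$. If $\kappa>1$, the equation $B'=\tG-B$ reads $\tG'=\frac{2-\kappa}{\kappa-1}\tG$. So $H(-T)=e^{-c(T-1)}H(-1)\le e^{3-c(T-1)}h$.
\end{proof}

We must also exclude steady states far from the one in \eqref{XGY}.

\begin{lemma}\label{l:far}
Fix a sufficiently small $\ep>0$. If limit paths on $\R$ satisfy $d\le D\le(1+\ep)d$ at all times, then $d\to0$ as $(\lambda,\theta)\to(\lambda_c,0)$.
\end{lemma}

\begin{proof}
We use the original time scale. Let $Q=\|K\|^2$ and $Q_0=(\mu_2/\mu_1)^2$. Since $\Lambda$ is nondecreasing in $w$, Chebyshev's association inequality gives $\av{w^2}\le\mu_2(1-D)$. By \eqref{diff},
\begin{align}
Q'&=2\iint z(\xi)(2\rho K-\lambda K^2)\,dS_t\,dS_t-2\theta Q+2\theta\mu_2\av{w^2}/\mu_1^2\notag\\
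&\le2\rho^2\ell/\lambda-2\theta Q+2\theta Q_0(1-D).\label{Qeq}
\end{align}
By \eqref{DR}, $\lambda\ell-\theta D$ has long-run average 0. Also $\lambda_c\sqrt{Q_0}=\lambda_c+\rho+\gamma>\rho$, so $Q_0-\rho^2/\lambda^2\ge c$. Averaging \eqref{Qeq} shows that $Q\le Q_0-cd$ at some time.

During the next $4\ep/\theta$ units of time, $\int\ell\le C\ep d$ by \eqref{DR}. So for small $\ep$, \eqref{Qeq} keeps $Q\le Q_0-cd/2$ on this interval. Suppose $d$ is bounded away from 0. Then $\lambda\|K\|_{op}-A$ is negative and bounded away from 0 on the interval. By Lemma \ref{l:decay}, $i=o(\theta)$ on its last three quarters. There $D$ falls by a factor $e^{-3\ep}+o(1)$, which contradicts the hypothesis.
\end{proof}

\subsection{Completing the proof of Theorem \ref{th1}(ii)}

Suppose the statement is false. Then for each $k$ the conclusion fails with $\ep=1/k$, for every $L$, at parameters arbitrarily close to $(\lambda_c,0)$. For large $k$, choose them so close that Lemma \ref{l:far} gives $d\le1/k$. Pass to a subsequence with $\bar a\to a$, and take $h,T$ from Lemma \ref{l:repel}.

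\medskip\noindent
{\bf Step 1.} For large $k$, the epidemic avoids the set $\{H\le h,\ X\le4Y^*\}$ for an exponential time.

If not, apply Proposition \ref{p:transfer} and Lemma \ref{l:survive} at the first entrance time. For infinitely many $k$ we obtain a limit path with $H(0)\le h$ and $X(0)\le4Y^*$, such that
\begin{equation}\label{barrier}
H\ge h\quad\hbox{or}\quad X\ge4Y^*
\end{equation}
at each earlier time. Since $X'\ge-X$, we have $X(\tau)\le4Y^*e^{|\tau|}$ for $\tau\le0$. Also $\Phi(0)$ is bounded. So Lemmas \ref{l:compact} and \ref{l:repel} apply. For some large $k$ they give $H(-T)<h$ and $X(-T)\le e\int_{-T}^{-T+1}X<4Y^*$. This contradicts \eqref{barrier}.

\medskip\noindent
{\bf Step 2.} Since the conclusion fails for every $L$, we can apply Proposition \ref{p:transfer} at the midpoints of longer and longer intervals of failure. For each large $k$, this gives a limit path on $\R$ with $0<d\le D\le(1+1/k)d$. By Step 1 it satisfies \eqref{barrier} at all times. Since $d\le1/k$, the equations \eqref{XGY} hold at all times.

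For fixed $k$, $Y$ is bounded. As $d>0$, $Y$ is also bounded away from 0 along a sequence of times tending to infinity. Average \eqref{XGY} up to these times, and denote subsequential limits of the averages by bars. We get
\[
\overline G=(1/2+o(1))\overline X,\qquad1-\overline X+\kappa\overline G=o(1)(1+\overline X).
\]
Since $\kappa<2$, it follows that $\overline X\to Y^*$. In \eqref{past} the term $O(\theta^2)$ comes from the initial condition and is absent here. So $X$ varies by a factor $1+o(1)$, and $\tX\to0$ uniformly.

The resulting reduced path has $dm=Y^*d\tau$, so $v=0$. Also $\tG$ is a bounded solution of $\tG'=-2\tG$ on $\R$, so $\tG=0$. Hence $H\to0$ and $X\to Y^*$, which contradicts \eqref{barrier}. \qed

\subsection{Proof of Theorem \ref{th2}(i)}

Here $\kappa<1$. Since $D\asymp x$, it suffices to find a constant $M$ such that no limit path has $X(0)=M$ and $X\le M$ at all earlier times. On such a path, \eqref{XGY} and \eqref{past} hold for $\tau\le0$. Put $c_3=(1-\kappa)/3$ and $V=Y/\bar a+c_3X^2/2-4X$. Far enough along the sequence,
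\[
V'\le Y(2-2c_3X)+(2c_3X-3)Y-c_3X^2+4X=-Y-c_3X^2+4X\le C-cV .
\]
The constants depend on $a_0$ but not on $M$. By the comparison principle $V\le C$, so $X(0)\le C$. Take $M$ larger than this constant. \qed

\section{Proofs of Theorem \ref{th2}(ii) and Theorem \ref{th3}}\label{s:th3}

Now $\kappa>1$, and $o(1)$ refers to a sequence with $r\to0$ and $\theta/r\to0$. We return to the original time scale. Call a time \emph{ready} if
\[
\theta^2/2\le i\le2\theta^2\quad\hbox{and}\quad D\le\sqrt{\theta r}+r^2 .
\]
At a ready time $D=o(r)$. On a started path, as long as $i\le2\theta^2$ we have $D\le C\theta$ and $(\log N)'\ge r/2$. So a started path reaches a ready time. We follow a limit path from one ready time, taken to be 0, to the next.

\subsection{The start of an outbreak}

The next lemma holds for general $W$.

\begin{lemma}\label{l:takeoff}
There is a constant $\delta_*>0$ such that $t_*=\inf\{t>0:D(t)=\delta_*\}$ satisfies $t_*\le Cr^{-1}\log(1/\theta)$ and $t_*\to\infty$. Moreover, $D(t_*-t)\le C/t+o(1)$ for $0<t\le t_*$.
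\end{lemma}

\begin{proof}
Let $I(t)=\int_0^tN$. Suppose $t\le t_*$ and $(\log N)'\ge r/2$ on $[0,t]$. Then $I\le2N/r$, so $\int_0^t(t-s)N(s)\,ds=\int_0^tI\le2I(t)/r$. Lemma \ref{l:reduce} and $e^{-2\theta s}\ge1-2\theta s$ give
\[
g\ge(1-C\sqrt{\delta_*}-4\theta/r)I,\qquad x\le(1+C\sqrt{\delta_*})I+o(r).
\]
As $\kappa>1$, for small $\delta_*$ we obtain $(\log N)'\ge3r/4+cI$. By continuity this holds on all of $[0,t_*]$. Since $N$ is bounded and $N(0)\asymp\theta^2$, the upper bound on $t_*$ follows. Since $|i'|\le Ci$ and $i(0)\to0$, we have $t_*\to\infty$.

Finally, $N'\ge cII'$ gives $I'\ge cI^2/2$. Hence $I(t_*-t)\le C/t$, and $D\le CI+o(1)$.
\end{proof}

Together with Proposition \ref{p:transfer}, this proves Theorem \ref{th2}(ii) with $d_*=\delta_*/2$. From now on $W\equiv\mu$.

\subsection{The outbreak}

\begin{lemma}\label{l:ode}
Up to translation, \eqref{ode} has at most one positive solution that tends to 0 at $-\infty$. For this solution $\Lambda(\infty)<\infty$, $z(\infty)=i(\infty)=0$ and $k_\infty(1-\nu)<\mu$.
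\end{lemma}

\begin{proof}
We use $\Lambda$ as the independent variable, which is a version of the time change in \cite{CHY,DY}. With $f(\Lambda)=e^{-\Lambda}(\mu+2\rho\Lambda/\lambda_c)-\mu$,
\[
\frac{dz}{d\Lambda}=f(\Lambda)+\frac{\rho i}{\lambda_c},\qquad
\frac{di}{d\Lambda}=e^{-\Lambda}-\frac{\gamma i}{\lambda_cz}.
\]
The function $f$ is unimodal, with $f(0)=0$ and $f'(0)=\mu(\kappa-1)>0$. So for small $\Lambda$, $z$ is increasing, and hence $i\le\lambda_cz/\gamma$. For two solutions,
\[
\frac{d(i_1-i_2)}{d\Lambda}=-\frac\gamma{\lambda_cz_1}\Bigl[(i_1-i_2)-\frac{i_2}{z_2}(z_1-z_2)\Bigr].
\]
Thus $|i_1-i_2|(\Lambda)\le(\lambda_c/\gamma)\sup_{[0,\Lambda]}|z_1-z_2|$ for small $\Lambda$. Gronwall's inequality, applied to the equation for $z$, gives uniqueness near 0. After that, uniqueness is standard.

Since $i\le1$ and $\rho/\lambda_c<\mu$, we have $dz/d\Lambda\le-c$ for large $\Lambda$. As $z>0$, this forces $\Lambda(\infty)<\infty$, and then $z$ and $i$ tend to 0. So $\int_0^{\Lambda(\infty)}f<0$. By unimodality $f(\Lambda(\infty))<0$, which is the last assertion.
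\end{proof}

Let $\bar z=\ell/(1-D)$ and $\bar k=\av{1,K1}/(1-D)^2$ be the means of $z$ and $K$.

\begin{lemma}\label{l:outbreak}
With time measured from $t_*$, the vector $(-\log(1-D),\bar z,i)$ converges locally uniformly to a solution $(\Lambda,z,i)$ as in Lemma \ref{l:ode}. Moreover $\|K-\bar k\|\to0$ and $\bar k\to\mu+2\rho\Lambda/\lambda_c$.
\end{lemma}

\begin{proof}
The bound $z\le C(1+\Lambda)$ in Definition \ref{d:path} keeps $1-D$ bounded below on compact time intervals. So the quantities in the lemma are equi-Lipschitz there, as are $V_1=\|z-\bar z\|^2$ and $V_2=\|K-\bar k\|^2$. By \eqref{diff},
\[
V_1'\le-2\gamma V_1+Ci\sqrt{V_1V_2}+O(\theta),\qquad V_2'\le4\rho\sqrt{V_1V_2}+O(\theta).
\]
In a subsequential limit, $V=\sqrt{V_2}+(2\rho/\gamma)\sqrt{V_1}$ therefore satisfies $V'\le CiV$. By \eqref{DR}, $\int_{\R}i\le1/\gamma$ in the limit. Lemmas \ref{l:moment} and \ref{l:takeoff} show that $D$, $V$ and $\bar k-\mu$ tend to 0 at $-\infty$. Hence $V\equiv0$.

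With $V_1=V_2=0$ and $\theta=0$, equation \eqref{diff} gives $D'=\lambda_c\bar z(1-D)$, $\bar k'=2\rho\bar z$ and $\bar z'=\bar z[\lambda_c\bar k(1-D)-A+\rho i]$. Since $A=\lambda_c\mu$ at criticality, these are the equations \eqref{ode}. The limit has $D(0)=\delta_*$, so it is unique.
\end{proof}

This also proves that the solution in Lemma \ref{l:ode} exists.

\subsection{The quiet period}

Consider two classes, \emph{old} and \emph{new}, with masses $(1-\nu)u$ and $1-u$. Let $K_*$ equal $k_\infty$ on pairs of old labels, and $\mu$ on all other pairs. Its operator norm is $\varrho(u)$, and
\[
\|K_*\|^2=\mu^2(1-\nu u)^2+(k_\infty^2-\mu^2)(1-\nu)^2u^2 .
\]
This is convex in $u$. It equals $\mu^2$ at $u=0$, and by Lemma \ref{l:ode} it is smaller at $u=1$. Also $\varrho(u)\ge\mu(1-\nu u)$, since $K_*\ge\mu$. Hence
\begin{equation}\label{gap}
cu\le\mu-\varrho(u)\le Cu,
\end{equation}
and $0<\Theta<\infty$.

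\begin{lemma}\label{l:quiet}
Let $T\to\infty$ sufficiently slowly along the sequence. For each $\tau>0$,
\[
\sup_{T\le t\le\tau/\theta}|D(t_*+t)-\nu e^{-\theta t}|\to0,\qquad
\theta\log i(t_*+\tau/\theta)\to-\int_{e^{-\tau}}^1\psi(u)\,\frac{du}u .
\]
\end{lemma}

\begin{proof}
Let $t'=t_*+T$, with $\theta T\to0$. By Lemma \ref{l:outbreak}, at time $t'$ we have $i\to0$, $D\to\nu$ and $\|K-k_\infty\|\to0$. Since $|i'|\le Ci$, we also have $\theta\log i(t')\to0$. Call the labels born before $t'$ old, and the others new.

\medskip\noindent
{\bf Upper bound.} For $t'\le t\le t'+\tau/\theta$, put $u=e^{-\theta(t-t')}$ and $E=\int_{t'}^t\|z\|$. By \eqref{diff}, the two classes have masses $(1-\nu)u$ and $1-u$, up to errors $o(1)+O(E)$. Also $\|K-K_*\|\le o(1)+2\rho E$.

So while $E$ is below a small constant, \eqref{gap} and Lemma \ref{l:decay} give $\cM(t)\le C\cM(t')e^{-c(t-t')}$, with constants depending on $\tau$. It follows that $E\le C\sqrt{\cM(t')}\to0$ on the whole interval. This proves the first assertion, and shows that $\|K\|_{op}=\varrho(u)+o(1)$. Lemma \ref{l:decay} now gives the upper bound on $\theta\log i$. In particular $i=o(\theta)$ when $\theta(t-t')$ is bounded away from 0.

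\medskip\noindent
{\bf Lower bound.} Fix $s>0$ and a small $\eta>0$. Put $t=t'+s/\theta$ and $u=e^{-s}$. Let $\phi$ be the positive eigenfunction of $K_*$ for this $u$; it takes two values. Set it to 0 on those old labels $\xi$ for which $\|K(\xi,\cdot)-K_*(\xi,\cdot)\|>\eta$ at time $t$. By Markov's inequality, these labels have mass $o(1)$.

The kernel $K$ increases in time and is at least $\mu$. The measure $S_t$ decreases on the labels already born. On $[t,t+\eta/\theta]$ the class masses change by $O(\eta)$. Therefore $K\phi\ge(\varrho(u)-C\eta)\phi$ pointwise on this interval. By \eqref{diff} and the symmetry of $K$,
\[
\av{\phi z}'\ge(\lambda\varrho(u)-A-C\eta)\av{\phi z}-Ci^2 .
\]
The proof of Lemma \ref{l:moment} gives $c\theta i\le\av{\phi z}\le Ci$, since the lower bound used only labels of age at most 1. As $i=o(\theta)$, the term $Ci^2$ is negligible.

So the increment of $\theta\log i$ over the interval is at least $-\eta[\lambda_c(\mu-\varrho(u))+C\eta]-o(1)$. By \eqref{ieq} it is also at least $-\eta\gamma-o(1)$. The constants are uniform for $s$ in compact subsets of $(0,\infty)$. Sum over consecutive intervals, using only the second bound near $s=0$, and let $\eta\to0$.
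\end{proof}

\subsection{Completing the proof of Theorem \ref{th3}}

Fix a large $\tau$, and let $t''=t_*+\tau/\theta$. From time $t''$ until $i$ reaches $2\theta^2$, Lemma \ref{l:quiet} and \eqref{DR} give
\[
D\le e^{-\theta(t-t_*)}+C\theta .
\]
On this interval Lemma \ref{l:reduce} gives $N\asymp i$ and $(\log N)'=r+O(D+\theta)$. Integrating, and using Lemma \ref{l:quiet} and \eqref{gap},
\[
\theta\log i(t)=-\Theta+(1+o(1))\,\theta r(t-t'')+O(e^{-\tau})+o(1).
\]
Now $\theta rt''\to0$, $\theta\log\theta\to0$, and $\tau$ is arbitrary. So $i$ does reach $2\theta^2$, and every time in this interval with $i\ge\theta^2/2$ satisfies $\theta rt=\Theta+o(1)$. At these times
\[
D\le e^{-c/r}+C\theta=o(\sqrt{\theta r}+r^2),
\]
so they are ready, with room to spare. All of our estimates hold for an arbitrary choice of limit paths along the sequence. They therefore hold uniformly over limit paths once $r$ and $\theta/r$ are small.

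Fix such parameters and return to the epidemic. Let $s_1$ be the first time that $i\ge\theta^2$. Let $s_{k+1}$ be the first time after $s_k+\Theta/(2\theta r)$ that $i\ge\theta^2$. Let $t_k$ be the first time after $s_k$ that $D\ge\delta_*$. By the observation at the start of this section, $s_1$ is bounded and ready, outside an event of exponentially small probability.

Apply Proposition \ref{p:transfer} to intervals of length $2\Theta/(\theta r)$. For an exponential time, whenever $s_k$ is ready, $s_{k+1}$ is ready too, and the estimates of this section hold on $[s_k,s_{k+1}]$ with an arbitrarily small loss. Here $t_k$ plays the role of $t_*$, because $D'(t_*)>0$. By induction every $s_k$ is ready.

Since $\theta r(t_k-s_k)$ is small by Lemma \ref{l:takeoff}, the assertion about $t_{k+1}-t_k$ follows. The assertion about $D$ follows from Lemmas \ref{l:outbreak} and \ref{l:quiet} on $[t_k+T,t_k+\tau/\theta]$. It follows from the bound on $D$ above from there to $s_{k+1}$, and from Lemma \ref{l:takeoff} on $[s_{k+1},t_{k+1}-T]$. \qed

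\end{document}
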